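# A single-source proof of the 1, 2, 3 theorem for long-range first-passage percolation on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each edge $e$ of the complete graph on the $d$-dimensional torus of volume $n$ an independent exponential weight with mean $\|e\|^\alpha$, where $\alpha\in[0,d)$. Van der Hofstad and Lodewijks proved that the typical distance, the flooding time and the diameter are asymptotic to 1, 2 and 3 times $\log n/R_n$, where $R_n$ is the total rate at a vertex. We give a short, self-contained proof. Since a set and its complement have the same boundary, one exploration process can be followed until it covers the torus. A single Chernoff bound then gives five of the six required inequalities, and the sixth follows from the independence of the first step of the exploration from the later ones.

## 1. Introduction and main results

First-passage percolation studies the shortest-path metric of a graph with random edge-weights. For the complete graph on $n$ vertices with rate-one exponential weights, Janson [6] showed that two given vertices are at distance about $\log n/n$. He also showed that the largest distance from a given vertex (the *flooding time*) is about twice this, and the largest distance overall (the *diameter*) about three times this. Bhamidi and van der Hofstad [2] later found the fluctuations of the diameter.

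In *long-range* first-passage percolation, the weight of an edge is multiplied by the $\alpha$-th power of its length. Chatterjee and Dey [3] studied this model on $\mathbb Z^d$, where all distances vanish if $\alpha<d$. Van der Hofstad and Lodewijks [5] showed that on a finite torus, Janson's three asymptotics hold throughout this range after a change of scale. Recently, Dey and Kim [4] obtained the limit law of the typical distance for a wide class of symmetric kernels, which includes this model. Their main theorem does not address the flooding time or the diameter.

**Main contributions.** We give a simpler proof of the full theorem of [5]. It uses one deterministic estimate on cuts, the memoryless property, and the inequalities of Markov and Chebyshev. It needs no second exploration process, no branching process and no coupling.

### 1.1. Model

**Notation.** Fix $d\in\mathbb N$, $\alpha\in[0,d)$ and $p\in[1,\infty]$. For $n=L^d$ with $L\ge2$ an integer, let $\mathbb T_n^d:=(\mathbb Z/L\mathbb Z)^d$. We write $\|x\|$ for the smallest $\ell^p$-norm of a representative of $x$ in $\mathbb Z^d$, and $[k]:=\{1,\dots,k\}$. Limits are taken as $n\to\infty$.

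Each pair of distinct vertices $x,y$ is joined by an edge of weight $T_{xy}:=\|x-y\|^\alpha E_{xy}$, where the $E_{xy}=E_{yx}$ are independent rate-one exponential variables. The distance $X_{u,v}$ is the minimum of $\sum_{e\in\pi}T_e$ over all paths $\pi$ from $u$ to $v$. Finally,
$$R_n:=\sum_{x\in\mathbb T_n^d\setminus\{0\}}\|x\|^{-\alpha}.$$

### 1.2. Main result

**Theorem 1.1** (1, 2, 3 times $\log n/R_n$; [5, Theorem 1.1]). *Let $(U,V)$ be a uniform pair of distinct vertices, independent of the weights, and let $u\in\mathbb T_n^d$ be any given vertex. Then*
$$\frac{R_n}{\log n}\,X_{U,V}\xrightarrow{\ \mathbb P\ }1,\tag{1.1}$$
$$\frac{R_n}{\log n}\,\max_{v}X_{u,v}\xrightarrow{\ \mathbb P\ }2,\tag{1.2}$$
$$\frac{R_n}{\log n}\,\max_{v,w}X_{v,w}\xrightarrow{\ \mathbb P\ }3.\tag{1.3}$$

**Remark 1.2** (Size of the errors). The proof shows more than (1.1) and (1.2): both $R_nX_{U,V}-\log n$ and $R_n\max_vX_{u,v}-2\log n$ are tight. ◀

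**Remark 1.3** (Fixed vertices). It is asked in [5, Section 1.3] whether (1.1) holds for two fixed vertices. Appendix A shows that it does, even for nearest neighbours. The appendix is not used in the proof of Theorem 1.1. ◀

### 1.3. Discussion and open problems

**The proof.** Section 2.1 describes the exploration from one vertex and estimates its jump rates. This is the only place where the geometry enters. Section 2.2 deduces that all jump times are concentrated. From this we read off the flooding time and the upper bound on the diameter in Section 2.3, and the typical distance in Section 2.4. Section 3 proves the lower bound on the diameter.

**Comparison to earlier proofs.** In [5], the jump rates are controlled while the explored set has size $o(n)$. The upper bounds are obtained by growing two explorations to size of order $\sqrt n$, decoupling them, and joining them by an edge. The lower bound in (1.1) has a separate argument. Those in (1.2) and (1.3) adapt a coupling of Janson, which modifies the weights so as to realise a conditioned law. We start from essentially the same small-set estimate as [5, Section 2.1], but apply it also to the *unexplored* set. This controls the exploration up to its last step and makes those constructions unnecessary.

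Several ideas come from earlier work. For $\alpha=0$ the jump rates are explicit, and Section 2 is then essentially Janson's argument [6], including the uniform rank of the target and the union bound over sources. Panagiotou and Speidel [7] bound random jump rates by deterministic ones at all stages of a spreading process, for rumour spreading on random graphs. The moment calculation in our Lemma 2.2 is of the same kind as [7, Lemma 10]. That the diameter is created by vertices with no short incident edge is central to [1, 2]. For the present model it is proposed as a heuristic in [5, Remark 1.2], from which we take the word *trap*. Our contribution is the observation that the errors in the cut estimate are summable over all sizes, together with the short trap argument of Section 3.

**Open problems.** We do not show that $R_n\max_{v,w}X_{v,w}-3\log n$ is tight, as it is for $\alpha=0$ by [2]. Section 3 gives tightness of the lower tail, but our union bound is too crude for the upper tail. The method also relies on exponential weights, and does not cover the Weibull weights treated in [4].

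## 2. Large deviations from a single source

In this section we prove (1.1), (1.2) and the upper bound in (1.3). We multiply all weights by $R_n$ and write $Y_{u,v}:=R_nX_{u,v}$. The rescaled weight $R_nT_{xy}$ is exponential with rate $\lambda_{xy}:=\|x-y\|^{-\alpha}/R_n$. With $\lambda_{xx}:=0$, we have
$$\lambda_{xy}=\lambda_{yx},\qquad \sum_y\lambda_{xy}=1\quad\text{for every }x.\tag{2.1}$$

### 2.1. The exploration process and its rates

Fix a source $u$. List the vertices as $v_0=u,v_1,\dots,v_{n-1}$ by increasing distance from $u$; almost surely there are no ties. Put $\tau_k:=Y_{u,v_k}$ and $S_j:=\{v_0,\dots,v_{j-1}\}$.

Consider the ball $B(t):=\{v:Y_{u,v}\le t\}$. Given its history up to time $t$, all that is known about an edge from $x\in B(t)$ to $y\notin B(t)$ is that its rescaled weight exceeds $t-Y_{u,x}$. Nothing is known about edges with both ends outside $B(t)$. By the memoryless property, $B$ is therefore a Markov chain that jumps from $S$ to $S\cup\{y\}$ at rate $\sum_{x\in S}\lambda_{xy}$. It leaves $S$ at total rate
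$$\Lambda(S):=\sum_{x\in S}\sum_{y\notin S}\lambda_{xy}.$$
Given the sequence of states $\mathbf S:=(S_1,\dots,S_n)$, the holding times of this chain are independent exponentials with rates $\Lambda(S_j)$. That is,
$$\tau_k=\sum_{j=1}^k a_j\xi_j,\qquad a_j:=\frac1{\Lambda(S_j)},\tag{2.2}$$
where the $\xi_j$ are i.i.d. rate-one exponentials, independent of $\mathbf S$.

The next lemma shows that $a_j$ depends little on the shape of $S_j$. Set
$$m_j:=\min\{j,n-j\},\qquad \gamma:=1-\alpha/d\in(0,1],\qquad C:=2(3d)^\alpha/\gamma.$$
We use repeatedly that $\sum_{i=1}^m i^{\gamma-1}\le m^\gamma/\gamma$.

**Lemma 2.1** (Rate across a cut). *For every $S\subset\mathbb T_n^d$ of size $j\in[n-1]$,*
$$1\le\frac{m_j}{\Lambda(S)}\le1+C\Big(\frac{m_j}{n}\Big)^{\gamma}.$$

*Proof.* For any set $A$ and any vertex $x\notin A$,
$$d^{-\alpha}n^{\gamma-1}|A|\ \le\ \sum_{y\in A}\|x-y\|^{-\alpha}\ \le\ 3^\alpha|A|^\gamma/\gamma.\tag{2.3}$$
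The lower bound holds because $\|x-y\|\le dn^{1/d}$. For the upper bound, note that for $r\ge1$ at most $(2r+1)^d\le(3r)^d$ vertices $y$ satisfy $\|x-y\|\le r$. So the $i$-th closest point $y$ of $A$ has $\|x-y\|\ge i^{1/d}/3$, and contributes at most $3^\alpha i^{\gamma-1}$.

Since $\Lambda(S)=\Lambda(S^c)$, we may assume that $j\le n/2$, so that $m_j=j$. Let $I:=\sum_{x\in S}\sum_{y\in S}\lambda_{xy}$. By (2.1) we have $j=\Lambda(S)+I$, and hence $j/\Lambda(S)=1+I/\Lambda(S)$. Applying (2.3) to each $x\in S$, once with $A=S\setminus\{x\}$ and once with $A=S^c$, gives
$$R_nI\le j\cdot3^\alpha j^\gamma/\gamma,\qquad R_n\Lambda(S)\ge j\cdot d^{-\alpha}n^\gamma/2.$$
Thus $0\le I/\Lambda(S)\le C(j/n)^\gamma$. ∎

### 2.2. Growth of the exploration process

By (2.2) and Lemma 2.1, the natural centring for $\tau_k$ is $h_k:=\sum_{j=1}^k1/m_j$. From the harmonic series,
$$h_{\lfloor n/2\rfloor}=\log n+O(1),\qquad h_{n-1}=2\log n+O(1).\tag{2.4}$$
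For use in Section 3, we treat $\tau_k-\tau_1$ along with $\tau_k=\tau_k-\tau_0$.

**Lemma 2.2** (Concentration of the jump times). *Fix $\theta\in(0,1)$. There are $K$ and $n_0$, depending only on $d,\alpha,\theta$, such that for all $n\ge n_0$, all sources $u$, and all $k\in[n-1]$, $i\in\{0,1\}$ and $t\ge0$,*
$$\mathbb P\big(|\tau_k-\tau_i-h_k|\ge t\ \big|\ \mathbf S\big)\le K\mathrm e^{-\theta t}.$$

*Proof.* Lemma 2.1 says that $0\le a_j-1/m_j\le Cn^{-\gamma}m_j^{\gamma-1}$, and each value of $m_j$ occurs at most twice. Hence, for every value of $\mathbf S$,
$$\sum_{j=1}^{n-1}\Big|a_j-\frac1{m_j}\Big|\le\frac{2C}\gamma,\qquad \sum_{j=1}^{n-1}a_j^2\le4(1+C)^2,\qquad \max_ja_j\le1+Cn^{-\gamma}.\tag{2.5}$$
By (2.2) and the first of these bounds,
$$\tau_k-\tau_i-h_k=\rho+\sum_{j=i+1}^ka_j(\xi_j-1),\qquad\text{where }|\rho|\le1+2C/\gamma.$$
By the third, we can choose $n_0$ so that $\theta a_j\le(1+\theta)/2$ for all $j$. For every $s<1$, the inequality $1+x\le\mathrm e^x$ gives
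$$\mathbb E\big[\mathrm e^{s(\xi_j-1)}\big]=\mathrm e^{-s}\Big(1+\frac s{1-s}\Big)\le\mathrm e^{s^2/(1-s)}.$$
We take $s=\pm\theta a_j$, multiply over $j$, and use the second bound in (2.5). This yields
$$\mathbb E\big[\mathrm e^{\pm\theta(\tau_k-\tau_i-h_k)}\ \big|\ \mathbf S\big]\le\exp\Big(1+\frac{2C}\gamma+\frac{8(1+C)^2}{1-\theta}\Big)=:\frac K2.$$
Markov's inequality, applied for each sign, completes the proof. ∎

### 2.3. The flooding time and the upper bound on the diameter

The rescaled flooding time $F_u:=\max_vY_{u,v}$ equals $\tau_{n-1}$. By Lemma 2.2 and (2.4), there is a constant $K_\theta$ such that, for $n\ge n_0$ and all $u$ and $t\ge0$,
$$\mathbb P\big(|F_u-\tau_i-2\log n|\ge t\big)\le K_\theta\mathrm e^{-\theta t},\qquad i\in\{0,1\}.\tag{2.6}$$
With $i=0$, this shows that $F_u-2\log n$ is tight, which proves (1.2).

The rescaled diameter is $\max_uF_u$. Given $\varepsilon>0$, choose $\theta<1$ with $\theta(1+\varepsilon)>1$. A union bound over $u$ gives
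$$\mathbb P\Big(\max_uF_u\ge(3+\varepsilon)\log n\Big)\le K_\theta\,n^{1-\theta(1+\varepsilon)}\to0,$$
which is the upper bound in (1.3). ∎

### 2.4. The typical distance

Explore from $U$, and let $J$ be the rank of $V$, so that $V=v_J$ and $Y_{U,V}=\tau_J$. The sums $h_J$ and $h_{\lfloor n/2\rfloor}$ differ by at most $n$ terms, each at most $1/m_J$. So by (2.4),
$$|Y_{U,V}-\log n|\le|\tau_J-h_J|+\frac n{m_J}+O(1).\tag{2.7}$$
The rank $J$ is determined by $U$, $V$ and $\mathbf S$. Conditioning on these and applying Lemma 2.2 shows that $\tau_J-h_J$ is tight. Given $U$ and the weights, $J$ is uniform on $[n-1]$. Therefore, for $t>0$,
$$\mathbb P(n/m_J\ge t)\le\frac{2n/t}{n-1}\le\frac4t.$$
Hence $Y_{U,V}-\log n$ is tight, which proves (1.1). ∎

## 3. Lower bound on the diameter

It remains to find a source whose flooding time is close to $3\log n$. Let $M_u:=\min_{y\ne u}R_nT_{uy}$, which is the time $\tau_1$ in the exploration from $u$. Since $\Lambda(\{u\})=1$, the representation (2.2) gives
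$$M_u=\xi_1,\qquad F_u-M_u=\sum_{j=2}^{n-1}a_j\xi_j.$$
So $M_u$ is a rate-one exponential variable, and it is independent of $F_u-M_u$.

Let $0\le t\le\log n$, and put $b:=\log n-t$ and $q:=\mathrm e^{-b}=\mathrm e^t/n$. Call $u$ a *trap* if $M_u>b$. Each vertex is a trap with probability $q$.

**There is a trap.** For $u\ne v$, the edges meeting $\{u,v\}$ have total rate $2-\lambda_{uv}$. Since $\lambda_{uv}\in[0,1]$, convexity gives $\mathrm e^{b\lambda_{uv}}\le1+\lambda_{uv}\mathrm e^b$. Thus
$$\mathbb P(u\text{ and }v\text{ are traps})=q^2\mathrm e^{b\lambda_{uv}}\le q^2+q\lambda_{uv}.$$
By (2.1), the number of traps has mean $nq$ and variance at most $nq+q\sum_{u,v}\lambda_{uv}=2nq$. Chebyshev's inequality yields
$$\mathbb P(\text{there is no trap})\le\frac2{nq}=2\mathrm e^{-t}.\tag{3.1}$$

**No trap makes up for its slow start.** By a union bound, the independence noted above, and (2.6) with $i=1$ and $\theta=1/2$, we have for large $n$ that
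$$\mathbb P\big(\text{some trap }u\text{ has }F_u-M_u\le2\log n-4t\big)\le nq\cdot K_{1/2}\,\mathrm e^{-2t}=K_{1/2}\,\mathrm e^{-t}.\tag{3.2}$$

Outside the events in (3.1) and (3.2), there is a trap $u$, and it satisfies $F_u>b+2\log n-4t$. Therefore
$$\mathbb P\Big(\max_uF_u\le3\log n-5t\Big)\le(2+K_{1/2})\,\mathrm e^{-t}.$$
Taking $t=\varepsilon\log n$ with $\varepsilon\in(0,1)$ arbitrary gives the lower bound in (1.3). This completes the proof of Theorem 1.1. ∎

## Appendix A. The distance between fixed vertices

In this appendix we prove the claim of Remark 1.3.

**Proposition A.1** (Fixed vertices). *For any deterministic choice of distinct vertices $u=u(n)$ and $v=v(n)$, the sequence $R_nX_{u,v}-\log n$ is tight.*

*Proof.* Let $J$ be the rank of $v$ in the exploration from $u$. Section 2.4 used the uniformity of the vertices only to show that $n/m_J$ is tight, so it suffices to prove this.

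Given $S_1,\dots,S_j$, the next vertex equals $y\notin S_j$ with probability proportional to $\sum_{x\in S_j}\|x-y\|^{-\alpha}$. By (2.3), the ratio of any two of these $n-j$ probabilities is at most $\frac C2(n/j)^{1-\gamma}$. So on the event $v\notin S_j$, the conditional probability that $J=j$ is at most $Cn^{-\gamma}j^{\gamma-1}$ if $j\le n/2$, and at least $1/(C(n-j))$ if $j\ge n/2$. For $\delta\in(0,1/2)$, it follows that
$$\mathbb P(J\le\delta n)\le\sum_{1\le j\le\delta n}Cn^{-\gamma}j^{\gamma-1}\le\frac{C\delta^\gamma}\gamma$$
and
$$\mathbb P\big(J>(1-\delta)n\big)\le\exp\Big(-\sum_{n/2\le j\le(1-\delta)n}\frac1{C(n-j)}\Big)=(2\delta)^{1/C}+o(1).$$
Outside these two events we have $n/m_J\le1/\delta$. Letting $n\to\infty$ and then $\delta\to0$ proves tightness. ∎
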